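\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Condition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Spectral radius of non-Hermitian random matrices with independent columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an $n\times n$ random matrix with independent centered columns of covariance at most $I/n$ has no eigenvalues outside any fixed neighborhood of the unit disc, with probability tending to one. The entries within a column may be arbitrarily dependent. We only ask that the squares of the normalized one-dimensional marginals be uniformly integrable. When the marginals have enough moments, the spectral radius is at most $1+O(n^{-1/2}\log n)$. For isotropic columns it is also at least $1-O_{\Pb}(n^{-1/2}\log^{3}n)$. The power of $n$ is optimal. As applications, we locate the second eigenvalue of random Markov matrices with exchangeable rows, and the spectral radius of matrices with log-concave columns.
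\end{abstract}

\section{Introduction}

Let $X$ be an $n\times n$ random matrix with eigenvalues $|\lambda_{1}(X)|\geq\cdots\geq|\lambda_{n}(X)|$. This article is about its spectral radius
\[
\rho(X):=|\lambda_{1}(X)|.
\]
If the entries of $\sqrt{n}X$ are i.i.d.\ with zero mean and unit variance, then the eigenvalues fill the unit disc uniformly \cite{TV}. The absence of outliers, $\rho(X)\to1$, was proved under moment assumptions in \cite{Gem,BY,BCCT}, and in probability with no further assumption in \cite{BCG}. For independent entries with all moments, the rate $n^{-1/2+o(1)}$ was found in \cite{AEK}, and precise asymptotics for i.i.d.\ entries are in \cite{Rid,CEX}.

Much less is known when the entries are dependent. Convergence of the spectral radius was shown in \cite{AK} under a decay of correlations, and in \cite{FHH,HL} for self-normalized rows built from symmetric i.i.d.\ variables. A basic model that remains is a matrix with independent columns (or rows) and no structure inside a column. For isotropic log-concave columns, the circular law is known \cite{Ada}, while estimates of the operator norm \cite{CT} give only $\rho(X)\leq2+o(1)$.

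Random Markov matrices are another instance. Bordenave, Caputo and Chafa\"i \cite{BCC} normalized the rows of an array of i.i.d.\ nonnegative weights with mean $\mu$, variance $\sigma^{2}$ and bounded density. For the resulting Markov matrix $M$, they proved that $\sqrt nM$ obeys the circular law of radius $\sigma/\mu$. Under a fourth moment they bounded $\sqrt{n}|\lambda_{2}(M)|$ asymptotically by $2\sigma/\mu$. They left open the precise behavior of $\lambda_{2}(M)$, and asked what happens for general i.i.d.\ rows, such as exchangeable ones.

The main contribution of this article is to locate the spectral radius for general independent columns, to within $n^{-1/2}$ times a power of $\log n$. The hypotheses involve one-dimensional marginals only. We need no density, no concentration of quadratic forms, and no bound on a least singular value.

Our starting point is the device behind Jana's CLT for band matrices \cite{Jana}, which builds on \cite{RS}. When one column is inserted, the Sherman--Morrison formula shows that the characteristic polynomial is multiplied by $1-\delta$, where $\delta$ is a single linear functional of that column. Thus the log-determinant is nearly a martingale. In \cite{Jana} this is used beyond the operator norm, where the resolvent is bounded in advance. We insert the columns in a random order and use the same formula to \emph{prove} that the resolvent is bounded, almost up to the unit circle. The fluctuations of the martingale near the circle then force an eigenvalue to be nearby. Related ideas are the vector-by-vector potential method of \cite{SV}, the random elimination order of \cite{KS}, and the stochastic characteristics of \cite{vSW}. Lower bounds on the spectral edge of sparse digraphs, a different model, were recently obtained in \cite{CZ}.

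Section \ref{sec:prelim} fixes the notation and Section \ref{sec:main} states the results. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:ui} removes the higher moments, and Section \ref{sec:markov} treats Markov matrices. Two martingale lemmas are collected in the appendix.

\section{Preliminaries and notations}\label{sec:prelim}

The dependence of a matrix on $n$ is suppressed. We use the following notations.
\begin{align*}
&e_{1},\ldots,e_{n}:\ \text{the standard basis of $\C^{n}$};\qquad x_{k}:\ \text{the $k$th column of $X$};\\
&\|\cdot\|:\ \text{Euclidean or operator norm};\qquad\|\cdot\|_{\HS}:\ \text{Hilbert--Schmidt norm};\\
&G_{U}:\ \text{the principal submatrix of $G$ indexed by $U$};\\
&\av_{k}:\ \text{the average over $k\in U$};\qquad \Log:\ \text{the principal logarithm};\\
&\xi_{n}=O_{\Pb}(c_{n}):\ \text{the sequence $\xi_{n}/c_{n}$ is tight}.
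\end{align*}

\begin{dfn}\label{dfn:usi}
A family of random variables $Z$, with values in Hilbert spaces, is \emph{uniformly square integrable} (u.s.i.) if the family of the $\|Z\|^{2}$ is uniformly integrable. Equivalently, for every $\eta>0$ there is $L$ such that each $Z$ splits as $Z'+Z''$ with $\|Z'\|_{L^{4}}\leq L$ and $\|Z''\|_{L^{2}}\leq\eta$.
\end{dfn}

We also recall the Sherman--Morrison formula. Let $R=(I-Y)^{-1}$, $y\in\C^{n}$ and $\delta=e_{k}^{t}Ry\neq1$. Then
\begin{equation}\label{eq:SM}
(I-Y-ye_{k}^{t})^{-1}=R+\frac{Ry\,e_{k}^{t}R}{1-\delta},\qquad\det(I-Y-ye_{k}^{t})=(1-\delta)\det(I-Y).
\end{equation}

\section{Main results}\label{sec:main}

\begin{con}\label{con}
We refer to the following assumptions, in which $\theta$ ranges over the unit vectors of $\C^{n}$.
\begin{enumerate}[(i)]
\item The columns $x_{1},\ldots,x_{n}$ are independent, $\E x_{k}=0$, and $\E[x_{k}x_{k}^{*}]\leq I/n$.
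\item The marginals satisfy one of the following.
\begin{enumerate}[(a)]
\item $\|\sqrt{n}\,\theta^{*}x_{k}\|_{L^{p}}\leq K$ for all $n,k,\theta$.
\item The family $\{\sqrt{n}\,\theta^{*}x_{k}\}_{n,k,\theta}$ is u.s.i.
\end{enumerate}
\item $\E[x_{k}x_{k}^{*}]=(I-P)/n$, where $P$ is an orthogonal projection of rank at most one that does not depend on $k$.
\end{enumerate}
\end{con}

\begin{thm}\label{thm:rate}
Let $D\geq1$, and assume Condition \ref{con}(i) and (ii)(a) with $p=32(D+14)$.
\begin{enumerate}[(a)]
\item There are $A$ and $n_{0}$, depending only on $D$ and $K$, such that
\[
\Pb\left(\rho(X)>1+\frac{A\log n}{\sqrt{n}}\right)\leq n^{-D}\qquad\text{for }n\geq n_{0}.
\]
\item If Condition \ref{con}(iii) also holds, then for every sequence $\kappa_{n}\to\infty$,
\[
\Pb\left(\rho(X)\leq1-\frac{\kappa_{n}\log^{3}n}{\sqrt{n}}\right)\to0.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:ui}
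Assume Condition \ref{con}(i) and (ii)(b). Then $\Pb(\rho(X)>1+\eta)\to0$ for every $\eta>0$.
\end{thm}

Some remarks are in order. For complex Ginibre matrices, $\rho(X)-1\sim\frac12\sqrt{\log n/n}$ in probability \cite{Rid}. So part (a) of Theorem \ref{thm:rate} is sharp up to a factor of order $\sqrt{\log n}$. We do not claim that the powers of $\log n$ or the value of $p$ are optimal, and we prove no general lower bound under (ii)(b) alone.

Condition (i) by itself does not exclude outliers. Let $x_{k}$ be $0$ with probability $3/4$, and otherwise uniform on $\{\pm2e_{1},\ldots,\pm2e_{n}\}$. With probability tending to $1-e^{-1/4}$, some $x_{k}$ equals $\pm2e_{k}$, and then $\rho(X)\geq2$.

\begin{cor}\label{cor:markov}
Let $M$ be an $n\times n$ Markov matrix whose rows are i.i.d.\ exchangeable vectors. Let $\varsigma_{n}>0$ be the standard deviation of $nM_{11}$, and put $\chi_{n}=(nM_{11}-1)/\varsigma_{n}$.
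\begin{enumerate}[(a)]
\item If $\{\chi_{n}\}$ is u.s.i., then $\Pb(\sqrt{n}|\lambda_{2}(M)|>(1+\eta)\varsigma_{n})\to0$ for every $\eta>0$.
\item If $\{\chi_{n}\}$ is bounded in $L^{480}$, then $\sqrt{n}|\lambda_{2}(M)|/\varsigma_{n}=1+O_{\Pb}(n^{-1/2}\log^{3}n)$.
\end{enumerate}
\end{cor}

We now list some particular cases.
\begin{enumerate}[(I)]
\item Let $M_{ij}=\xi_{ij}/\sum_{l}\xi_{il}$, where the $\xi_{ij}\geq0$ are i.i.d.\ with mean $\mu$ and variance $\sigma^{2}\in(0,\infty)$. A zero row is replaced by the uniform distribution. Then $\Pb(\sqrt{n}|\lambda_{2}(M)|>\sigma/\mu+\eta)\to0$ for every $\eta>0$. Combined with the circular law of \cite{BCC}, this gives
\[
\sqrt{n}|\lambda_{2}(M)|\to\sigma/\mu\quad\text{in probability}
\]
for every weight law with bounded density and finite variance. If $\E\xi_{11}^{480}<\infty$, then no density is needed, and the error is $O_{\Pb}(n^{-1/2}\log^{3}n)$.

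\item Let the $\sqrt{n}x_{k}$ be independent isotropic log-concave vectors in $\mathbb{R}^{n}$. By Borell's lemma, (ii)(a) holds for every $p$ with $K=O(p)$. Hence $\rho(X)=1+O_{\Pb}(n^{-1/2}\log^{3}n)$.

\item If $\sqrt nX$ has i.i.d.\ entries with a fixed law of zero mean and unit variance, then truncating the entries verifies (ii)(b). So Theorem \ref{thm:ui} contains the upper bound of \cite{BCG}.
\end{enumerate}

\section{Proof of Theorem \ref{thm:rate}(a)}\label{sec:upper}

In this section $C$ may depend on $D,p,K$, but not on $A$ or $n$. We take $A$ large, and then $n$ large depending on $A$. Put
\[
\epsilon=\frac{A\log n}{\sqrt{n}},\qquad N=\frac{n}{1-\epsilon},\qquad t_{*}=n-\lceil\sqrt{n}\rceil,
\]
and fix $w\in\C$ with $|w|^{2}\leq1-\epsilon$.

\subsection{Inserting the columns}
Let $k_{0},\ldots,k_{n-1}$ be a uniformly random ordering of $\{1,\ldots,n\}$, independent of $X$. Let $X_{t}$ be the matrix that keeps the columns $k_{0},\ldots,k_{t-1}$ of $X$ and is zero elsewhere. Let $\CF_{t}$ be generated by these indices and columns, and write $\E_{t}=\E[\,\cdot\,|\CF_{t}]$. At time $t$ we abbreviate
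\[
m=n-t,\qquad U=\{k_{t},\ldots,k_{n-1}\},\qquad k=k_{t},\qquad W=U\setminus\{k\}.
\]
Given $\CF_{t}$, the index $k$ is uniform on $U$. Given $k$ as well, $x_{k}$ has its original law. A prime denotes the value at time $t+1$.

Define row vectors $v_{1},\ldots,v_{n}$ by $v_{i}=e_{i}^{t}$ at time $0$, and
\[
v_{i}'=v_{i}+\alpha_{i}v_{k},\qquad\beta_{i}=w\,v_{i}x_{k},\qquad\delta=\delta_t=\beta_{k},\qquad\alpha_{i}=\phi\beta_{i},\qquad\phi=\frac{\mathbf{1}_{|\delta|\leq1/2}}{1-\delta}.
\]
By \eqref{eq:SM}, the $v_{i}$ are the rows of $(I-wX_{t})^{-1}$ as long as $|\delta|\leq1/2$ at all earlier steps. Put $\psi(\delta)=\mathbf{1}_{|\delta|\leq1/2}\Log(1-\delta)$. We always have
\begin{equation}\label{eq:phi}
|\phi|\leq2,\qquad|\phi-1|\leq2|\delta|,\qquad\big||\phi|^{2}-1\big|\leq6|\delta|,\qquad|\psi(\delta)|\leq2|\delta|,\qquad|\psi(\delta)+\delta|\leq2|\delta|^{2}.
\end{equation}

We compare $\|v_{i}\|^{2}$ with the deterministic number $u=u_{t}$ defined by
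\[
\frac{1}{u}=1-\frac{\epsilon}{2}-\frac{t}{N}=\frac{\epsilon}{2}+(1-\epsilon)\frac{m}{n}.
\]
Put $s=u/N$, $\ell=u/\sqrt{n}$, $\omega=(m\ell)^{-2}$ and $\ell_{*}=2/(A\log n)$. Then $u'=u/(1-s)$, and
\begin{equation}\label{eq:scales}
n^{-1/2}\leq\ell\leq\ell_{*},\qquad\frac{s}{\ell}=\frac{\sqrt{n}}{N},\qquad\frac{1}{2n}\leq s\leq\frac{\ell}{\sqrt{n}}\leq\ell^{2},\qquad\omega\leq\frac{A^{2}\log^{2}n}{2m^{2}}+\frac{2}{n}.
\end{equation}
In particular, $1/m$ and $\omega$ are at most $n^{-1/2}\leq\ell$ for $t\leq t_{*}$. Since $u\leq2/(\epsilon+m/n)$, we also have
\begin{equation}\label{eq:sums}
\sum_{t<n}s\leq C\log n,\qquad\sum_{t<n}s\ell^{c}\leq C\ell_{*}^{c}\ \ (c=\tfrac12,1),\qquad\sum_{t<t_{*}}\omega\leq3,\qquad\sum_{t_{*}\leq t<n}s\leq2\ell_{*}.
\end{equation}

Let $G$ be the normalized Gram matrix, $G_{ij}=v_{i}v_{j}^{*}/u$. With $h=Ge_{k}$, it evolves by
\begin{equation}\label{eq:G}
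G'=(1-s)\tilde{G},\qquad\tilde{G}=G+\alpha h^{*}+h\alpha^{*}+G_{kk}\alpha\alpha^{*}.
\end{equation}
For $t\leq t_{*}$ define
\[
a=\frac{\tr G_{U}}{m},\qquad b=\frac{\|G_{U}\|_{\HS}^{2}}{m(m-1)\ell^{2}}.
\]
Call the time $t$ \emph{good} if $\max_{i\leq n}G_{ii}\leq3$ and, when $t\leq t_{*}$, also $a\leq1$ and $b\leq B$. The constant $B\geq4$ depends only on $K$ and is chosen below. Time $0$ is good, with $G_{ii}\leq1$ and $b\leq2$.

\begin{prop}\label{prop}
Let $D\geq 1$, and assume Condition \ref{con}(i) and (ii)(a) with $p\geq32(D+3)$. For $A\geq A_{0}(D,p,K)$ and large $n$, the following hold with probability at least $1-n^{-D}$: all times $0\leq t\leq n$ are good, $\max_{t}|\delta_{t}|\leq1/4$, and $|\sum_{t}\psi(\delta_{t})|\leq C\log n$.
\end{prop}

\subsection{One-step estimates}
Put $\tilde{a}=\tr\tilde{G}_{W}/(m-1)$, so that $u'a'=u\tilde{a}$. Consider the increments
\[
Z^{i}=G_{ii}'-G_{ii}\quad(t<n),\qquad Z^{a}=\frac{\tilde{a}-a}{\ell\max(a,1/4)^{2}}\quad(t<t_*),\qquad Z^{b}=b'-b\quad(t<t_{*}).
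\]

\begin{lem}\label{lem:step}
Suppose that the time $t$ is good. Given $\CF_{t}$, each of these increments has $L^{p/4}$ norm at most $Cn^{-1/4}$. If $t<t_{*}$, then
\begin{align*}
\E_{t}Z^{i}&\leq Cs\ell^{1/2},&\E_{t}(Z^{i})^{2}&\leq Cs\ell,\\
\E_{t}Z^{a}&\leq\sqrt{n}/N+Cs,&\E_{t}(Z^{a})^{2}&\leq C(s\ell+\omega+1/n),\\
\E_{t}Z^{b}&\leq Cs\ell^{1/2}+C_{0}(\omega+1/n),&\E_{t}(Z^{b})^{2}&\leq C\ell(s+\omega),
\end{align*}
where $C_{0}$ depends only on $K$, and not on $B$. If $t\geq t_{*}$, then $\E_{t}Z^{i}\leq Cs$ and $\E_{t}(Z^{i})^{2}\leq Cs$.
\end{lem}

\begin{proof}
Inside this proof, $\E$ and the $L^{q}$ norms are conditional on $\CF_{t}$ and $k$, so that $\E_{t}=\av_{k}\E$. Condition \ref{con} gives, for every $c\in\C^{n}$,
\begin{equation}\label{eq:beta}
\E\beta=0,\qquad\E|c^{*}\beta|^{2}\leq s\,c^{*}Gc,\qquad\|c^{*}\beta\|_{L^{p}}\leq K(s\,c^{*}Gc)^{1/2}.
\end{equation}
In particular $\|\beta_{i}\|_{L^{p}}\leq K\sqrt{3s}$ for all $i$, and this includes $\delta$.

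\emph{The diagonal entries.} By \eqref{eq:G},
\[
\tilde{G}_{ii}=G_{ii}+2\re(\phi\beta_{i}G_{ki})+|\phi|^{2}G_{kk}|\beta_{i}|^{2}.
\]
Using $\E\beta_i=0$ and \eqref{eq:phi}, we obtain
\[
\E\tilde{G}_{ii}\leq G_{ii}(1+sG_{kk})+Cs|G_{ki}|+Cs^{3/2},\qquad\|Z^{i}\|_{L^{p/2}}\leq C(s^{1/2}|G_{ki}|+s).
\]
Since $|G_{ki}|\leq3$, this proves the $L^{p/4}$ bound for $Z^i$ and the claims for $t\geq t_{*}$.

From now on let $t<t_{*}$. As $b\leq B$, we have
\begin{equation}\label{eq:norm}
\|G_{U}\|\leq\|G_{U}\|_{\HS}\leq Cm\ell,\qquad\av_{k}|G_{ki}|^{2}\leq\frac{\|G_{U}\|G_{ii}}{m}\leq C\ell\quad(1\leq i\leq n).
\end{equation}
Together with $\av_{k}G_{kk}=a\leq1$ and $(1-s)(1+s)\leq1$, this proves the claims for $Z^{i}$.

\emph{Four auxiliary variables.} In the rest of the proof, restrict $h$ and $\beta$ to $W$, and put $r^{2}=\|h\|^{2}/(m-1)$. By the definition of $b$ and by \eqref{eq:norm},
\begin{equation}\label{eq:r}
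\av_{k}\Big(r^{2}+\frac{G_{kk}^{2}}{m-1}\Big)=b\ell^{2},\qquad\max_{k}r^{2}\leq C\ell,\qquad\av_{k}r^{4}\leq C\ell^{3}.
\end{equation}
Define
\[
L=\frac{h^{*}\beta}{m-1},\qquad Q=\frac{\|\beta\|^{2}}{m-1},\qquad\hat{L}=\frac{h^{*}G_{W}\beta}{(m-1)^{2}},\qquad\hat{Q}=\frac{\beta^{*}G_{W}\beta}{(m-1)^{2}}.
\]
The variables $L$ and $\hat{L}$ are centered. Apply \eqref{eq:beta} and \eqref{eq:norm}. For $Q$ and $\hat{Q}$, also use the triangle inequality in $L^{p/2}$, expanding $\hat Q$ in an eigenbasis of $G_{W}$. This gives
\begin{gather*}
\|L\|_{L^{p}}\leq C(s\ell)^{1/2}r,\qquad\|\hat{L}\|_{L^{p}}\leq C(s\ell^{3})^{1/2}r,\qquad\|Q\|_{L^{p/2}}\leq3K^{2}s,\qquad\|\hat{Q}\|_{L^{p/2}}\leq Cs\ell^{2},\\
\E Q\leq s\,\frac{ma-G_{kk}}{m-1},\qquad\E\hat{Q}\leq s\,\frac{\|G_{W}\|_{\HS}^{2}}{(m-1)^{2}}\leq sb\ell^{2}\frac{m}{m-1}.
\end{gather*}

\emph{The trace.} By \eqref{eq:G},
\[
\tilde{a}-a=\frac{a-G_{kk}}{m-1}+2\re(\phi L)+|\phi|^{2}G_{kk}Q.
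\]
The first term averages to zero over $k$. Replacing $\phi$ by $1$ changes the mean by $O(s\ell^{3/2}+s^{3/2})=O(s\ell)$. Therefore
\begin{equation}\label{eq:drifta}
\E_{t}(\tilde{a}-a)=\av_{k}(G_{kk}\E Q)+O(s\ell).
\end{equation}
Since $\av_{k}G_{kk}^{2}\geq a^{2}$, the main term is at most $sa^{2}$. This proves the bound on $\E_{t}Z^{a}$. The other bounds for $Z^a$ follow from \eqref{eq:r} and
\[
\|Z^{a}\|_{L^{p/2}}\leq C\big(\omega^{1/2}+(s/\ell)^{1/2}r+n^{-1/2}\big).
\]

\emph{The Hilbert--Schmidt norm.} Let $b_{k}=\|G_{W}\|_{\HS}^{2}/((m-1)(m-2)\ell^{2})$. Expanding the square in \eqref{eq:G} gives
\begin{equation}\label{eq:b}
b'=(1-s)^{4}\Big(b_{k}+\frac{m-1}{m-2}\sum_{j=1}^{5}T_{j}\Big).
\end{equation}
The five terms, and bounds on their $L^{p/4}$ norms, are
\begin{align*}
T_{1}&=4\ell^{-2}\re(\phi\hat{L}),&&C(s/\ell)^{1/2}r,\\
T_{2}&=2\ell^{-2}|\phi|^{2}(G_{kk}\hat{Q}+r^{2}Q),&&Cs(1+r^{2}/\ell^{2}),\\
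T_{3}&=2\ell^{-2}\re(\phi^{2}L^{2}),&&Csr^{2}/\ell,\\
T_{4}&=4\ell^{-2}|\phi|^{2}G_{kk}Q\re(\phi L),&&C(s/\ell)^{3/2}r,\\
T_{5}&=\ell^{-2}|\phi|^{4}G_{kk}^{2}Q^{2},&&6^4K^{4}/n.
\end{align*}
Removing the row and column $k$ from $G_U$ gives
\[
b_{k}-b=\frac{1}{m-2}\Big(2b-\frac{2r^{2}}{\ell^{2}}-\frac{G_{kk}^{2}}{(m-1)\ell^{2}}\Big).
\]
By \eqref{eq:r}, $\av_{k}(b_{k}-b)\leq18\omega$, $|b_{k}-b|\leq C\omega^{1/2}$ and $\av_{k}(b_{k}-b)^{2}\leq C\omega\ell$. By \eqref{eq:scales} and \eqref{eq:r}, each $T_{j}$ has $L^{p/4}$ norm at most $Cn^{-1/4}$ and satisfies $\E_{t}T_{j}^{2}\leq Cs\ell$. This proves the two moment bounds for $Z^{b}$.

It remains to bound the mean. Since $\hat{L}$ is centered, \eqref{eq:phi} gives $|\E_{t}T_{1}|\leq Cs\ell^{1/2}$. The norms listed above give the same bound for $T_{3}$ and $T_{4}$. Finally, the bounds on $\E Q$ and $\E\hat Q$ give
\[
\E_{t}T_{2}\leq4sab\frac{m}{m-1}+Cs^{3/2}\leq4sb+Cs\ell.
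\]
Insert these in \eqref{eq:b} and use $(1-s)^{4}(1+4s)\leq1$. The term $C_0(\omega+1/n)$ comes only from $b_k-b$ and $T_5$, whose means we bounded independently of $B$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
Choose $B=4C_{0}+4$. Let $T$ be the first time that is not good, with $T=\infty$ if there is none. Apply Lemma \ref{lem:freedman} with $J=n^{-1/8}$ to the martingale differences $(Z-\E_{t}Z)\mathbf{1}_{t<T}$, for each of the $n+2$ sequences $Z$. Each difference exceeds $J$ with probability at most $Cn^{-p/32}$.

By Lemma \ref{lem:step} and \eqref{eq:sums}, the total conditional variance is at most $C\ell_{*}=2C/(A\log n)$ for $Z^{i}$ and $Z^{b}$, and at most $C$ for $Z^{a}$. So, for large $A$, the following holds outside an event of probability $Cn^{-D-1}$: over every time interval, the sum of the differences is at most $1$ for $Z^{i}$ and $Z^{b}$, and at most $\log n$ for $Z^{a}$.

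Suppose that this holds and $T\leq n$. Summing the conditional means with \eqref{eq:sums}, we find at time $T$ that $G_{ii}\leq2+o(1)$. If $T\leq t_{*}$, we also find $b\leq3+4C_{0}+o(1)<B$. So the only possibility is that $T\leq t_{*}$ and $a_{T}>1$. To exclude it, put
\[
\Phi_{t}=\sqrt{n}\Big(\frac{1}{u_{t}a_{t}}-\frac{1}{u_{t}}\Big).
\]
When $a\geq1/4$ and $\tilde{a}>0$, a direct computation gives
\begin{equation}\label{eq:Phi}
\Phi'-\Phi=\frac{\sqrt{n}}{N}-Z^{a}+\frac{\ell a^{2}}{\tilde{a}}(Z^{a})^{2}.
\end{equation}
Let $t_{1}$ be the least time such that $a_{t}\geq1/4$ for all $t_{1}\leq t\leq T$. If $t_{1}=0$, then $\Phi_{t_{1}}=\sqrt{n}\epsilon/2$. Otherwise $a_{t_{1}-1}<1/4$, so $a_{t_{1}}\leq1/4+\ell_{*}(1+\log n)/16\leq1/2$. In that case $\Phi_{t_{1}}\geq\sqrt{n}/u_{t_{1}}\geq\sqrt{n}\epsilon/2$. Summing \eqref{eq:Phi} from $t_{1}$ to $T-1$ gives
\[
\Phi_{T}\geq\frac{A}{2}\log n-C\log n>0
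\]
for large $A$. This contradicts $a_{T}>1$. Hence $T=\infty$.

At a good time, $\delta$ has conditional $L^{p}$ norm at most $Cs^{1/2}\leq Cn^{-1/4}$. So Markov's inequality gives the bound on $\max_t|\delta_{t}|$. Also $|\E_{t}\psi(\delta)|+\E_{t}|\psi(\delta)|^{2}\leq Cs$ by \eqref{eq:phi}. The last claim now follows from \eqref{eq:sums} and Lemma \ref{lem:freedman}, applied to the real and imaginary parts of $\pm\psi(\delta)$. \qed

\subsection{From one point to the disc}
Let $\Delta=\{w:|w|^{2}\leq1-\epsilon\}$. Apply Proposition \ref{prop}, with $D+11$ in place of $D$ and with the same ordering of the columns, at the $O(n^{10})$ points of an $n^{-5}$-net of $\Delta$. We also have $\Pb(\|X\|_{\HS}>n)\leq K^{p}n^{-p/2}$. Thus, with probability at least $1-n^{-D}$, the conclusions of the proposition hold on the whole net and $\|X\|_{\HS}\leq n$.

On this event, $R_{t}(w):=(I-wX_{t})^{-1}$ has norm at most $(3nu)^{1/2}\leq n$ at the net points. Moving $w$ by at most $n^{-5}$ preserves invertibility and changes $R_{t}(w)$ by at most $2n^{-2}$. It changes $\delta_{t}(w)=we_{k}^{t}R_{t}(w)x_{k}$ by at most $3/n$. Hence every $R_{t}$ exists on $\Delta$, and $|\delta_{t}|\leq1/2$ there. By \eqref{eq:SM}, the function $g(w)=\sum_{t}\Log(1-\delta_{t}(w))$ is analytic on $\Delta$ and satisfies
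\begin{equation}\label{eq:g}
e^{g(w)}=\det(I-wX),\qquad g(0)=0,\qquad\sup_{\Delta}|g|\leq C\log n.
\end{equation}
In particular $\rho(X)\leq(1-\epsilon)^{-1/2}\leq1+\epsilon$. This proves Theorem \ref{thm:rate}(a). \qed

\section{Proof of Theorem \ref{thm:rate}(b)}\label{sec:lower}

Fix a large $A$; constants may now depend on it. Put
\[
w=(1-\epsilon)^{1/2},\qquad w^{\circ}=(1-240\epsilon)^{1/2}.
\]
Run the process of Section \ref{sec:upper} at $w$. Run it also at $w^{\circ}$, with $240A$ in place of $A$ and with the same ordering. Quantities of the second process carry the mark $\circ$. We show that $g(w)-g(w^{\circ})$ is rarely small, whereas it must be small if there is no eigenvalue near the unit circle.

\subsection{A lower bound on $a$}
Let $t<t_{*}$ be good. Condition \ref{con}(iii) gives $\E[|\beta_{i}|^{2}\,|\,\CF_{t},k]=sG_{ii}-v_{i}Pv_{i}^{*}/N$. Since $P$ has rank at most one, \eqref{eq:norm} gives
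\[
\sum_{i\in U}v_{i}Pv_{i}^{*}\leq u\|G_{U}\|\leq Cum\ell.
\]
Using this in \eqref{eq:drifta}, together with $1/m\leq\ell$, we obtain
\begin{equation}\label{eq:low}
\E_{t}(\tilde{a}-a)\geq sa^{2}-Cs\ell,\qquad\E_{t}|\delta|^{2}\geq s(a-C\ell),
\end{equation}
where $C$ does not depend on $A$. So $\E_{t}Z^{a}\geq\sqrt{n}/N-Cs$ whenever $a\geq1/4$.

Stop the process at $t_{*}$, or earlier if the time is not good or $a<1/4$. Up to this stopping time, the martingale part of $\sum Z^{a}$ is uniformly $O_{\Pb}(1)$ by Doob's inequality, and $\sum\ell(Z^{a})^{2}=O_{\Pb}(\ell_{*})$. Moreover $\max|Z^{a}|\leq1$ with probability tending to one, and then $\tilde{a}\geq1/8$. Hence \eqref{eq:Phi} gives
\[
\Phi_{t}\leq\frac{A}{2}\log n+C\log n+O_{\Pb}(1),
\]
up to and including the stopping time. With probability tending to one the right side is at most $A\log n$. This means that $1/(ua)\leq1/u+\epsilon\leq3/u$, that is, $a\geq1/3$. In view of Proposition \ref{prop}, with probability tending to one we have $a_{t}\geq1/4$ for all $t\leq t_{*}$.

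\subsection{Anti-concentration}
Put $\zeta_{t}=\psi(\delta_{t})-\psi(\delta_{t}^{\circ})$. With probability tending to one, $g(w)-g(w^{\circ})=\sum_{t<n}\zeta_{t}$.

Consider the $\nu\sim\epsilon n$ steps $n-\lfloor\epsilon n\rfloor\leq t<t_{*}$. For these, $1/(2\epsilon n)\leq s\leq2/(\epsilon n)$. Suppose that $t$ is good for both processes and that $a\geq1/4$. Then \eqref{eq:low} and \eqref{eq:beta} give
\[
\E_{t}|\delta|^{2}\geq\frac{1}{10\epsilon n},\qquad\E_{t}|\delta^{\circ}|^{2}\leq3s^{\circ}\leq\frac{1}{40\epsilon n}.
\]
By the triangle inequality, $\E_{t}|\delta-\delta^{\circ}|^{2}\geq1/(40\epsilon n)$. So \eqref{eq:phi} and \eqref{eq:beta} yield, for some $c>0$,
\[
\frac{c}{\nu}\leq\E_{t}|\zeta_{t}|^{2}\leq\frac{C}{\nu},\qquad|\E_{t}\zeta_{t}|\leq\frac{C}{\nu},\qquad\E_{t}|\zeta_{t}|^{3}\leq\frac{C}{\nu^{3/2}}.
\]
Lemma \ref{lem:anti} therefore applies, with $S_0$ the sum of the earlier $\zeta_t$. The steps $t\geq t_{*}$ have total conditional mean and variance $O(\ell_{*})$ while the times are good, so their sum tends to zero in probability. We conclude that
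\begin{equation}\label{eq:anti}
\lim_{r\downarrow0}\limsup_{n\to\infty}\Pb\Big(\Big|\sum_{t<n}\zeta_{t}\Big|\leq r\Big)=0.
\end{equation}

\subsection{Analytic continuation}
Let $\eta=\kappa_{n}n^{-1/2}\log^{3}n$. Decreasing $\kappa_{n}$ if necessary, we may assume that $\eta\leq1/2$. Suppose that \eqref{eq:g} holds and that $\rho(X)\leq1-\eta$. Then $g(z)=\sum_{i}\Log(1-z\lambda_{i}(X))$ extends analytically to $|z|\leq1+\eta$, where $|g|\leq n^{2}$.

Apply Hadamard's three circles theorem with the radii $(1-\epsilon)^{1/2}$, $1+\eta/\log n$ and $1+\eta$. Since $\epsilon\leq\eta/\log n$, the outer circle has weight $O(1/\log n)$. Thus $|g|\leq C\log n$ on $|z|\leq1+\eta/\log n$. By Cauchy's estimate, $|g'|\leq C\eta^{-1}\log^{2}n$ on the unit disc. Hence
\[
|g(w)-g(w^{\circ})|\leq C\epsilon\eta^{-1}\log^{2}n\leq C/\kappa_{n}\to0.
\]
By \eqref{eq:anti}, the probability of this event tends to zero. \qed

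\section{Proof of Theorem \ref{thm:ui}}\label{sec:ui}

Following \cite{BCG}, we study the coefficients of $\det(I-wX)$. We compare them with those of a Gaussian matrix by Lindeberg's replacement method, as in \cite{MOO}.

A \emph{form of degree $j$} is a sum
\[
f=\sum_{l_{1}<\cdots<l_{j}}\ \sum_{i_{1},\ldots,i_{j}}c(l,i)X_{i_{1}l_{1}}\cdots X_{i_{j}l_{j}}
\]
with coefficients in a finite-dimensional Hilbert space. Put $\sigma(f)^{2}=n^{-j}\sum\|c(l,i)\|^{2}$.

\begin{lem}\label{lem:forms}
Assume Condition \ref{con}(i) and (ii)(b). Then $\E\|f\|^{2}\leq\sigma(f)^{2}$. For each fixed $j$, the family of all $f/\sigma(f)$ is u.s.i.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Group the terms by their last column to write $f=\sum_{l}F_{l}x_{l}$. Here $F_{l}$ is a form of degree $j-1$ in $x_{1},\ldots,x_{l-1}$, with values in a space of operators with the Hilbert--Schmidt norm. With $\sigma_{l}=\sigma(F_{l})/\sqrt{n}$, we have $\sigma(f)^{2}=\sum_{l}\sigma_{l}^{2}$.

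For a deterministic operator $F\neq0$, the singular value decomposition shows that $n\|Fx_{l}\|^{2}/\|F\|_{\HS}^{2}$ is a convex combination of variables $n|\theta^{*}x_{l}|^{2}$. These combinations have mean at most one and are uniformly integrable. Condition on $F_{l}$ and use the induction hypothesis. It follows that $\E\|F_{l}x_{l}\|^{2}\leq\sigma_{l}^{2}$, and that the variables $F_{l}x_{l}/\sigma_{l}$ are u.s.i.

The $F_{l}x_{l}$ are martingale differences, so $\E\|f\|^2\leq\sigma(f)^2$. Given $\eta>0$, truncation and conditional centering split them into martingale differences $Z_{l}'+Z_{l}''$, with $\|Z_{l}'\|\leq L\sigma_{l}$ and $\|Z_{l}''\|_{L^{2}}\leq\eta\sigma_{l}$. Here $L$ does not depend on $f$. Then $\|\sum Z_{l}''\|_{L^{2}}\leq\eta\sigma(f)$, and $\|\sum Z_{l}'\|_{L^{4}}\leq CL\sigma(f)$ by Burkholder's inequality in Hilbert space.
\end{proof}

Write
\[
q_{n}(w)=\det(I-wX)=1+\sum_{j=1}^{n}(-w)^{j}P_{j},\qquad P_{j}=\sum_{|S|=j}\det X_{S}.
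\]
Each $P_{j}$ is a form of degree $j$ with $\sigma(P_{j})^{2}=n^{-j}\binom{n}{j}j!\leq1$. So $\E\sup_{|w|\leq r}|q_{n}|\leq1/(1-r)$, and $\{q_{n}\}$ is tight among the analytic functions on the open unit disc.

Let $\tilde{X}$ be independent of $X$, with independent centered Gaussian columns having the same covariances as those of $X$, viewed in $\mathbb{R}^{2n}$. The corresponding functions $\tilde{q}_{n}$ are also tight.

Fix $J$, and replace the columns of $X$ by those of $\tilde{X}$ one at a time. All the intermediate matrices satisfy (i) and (ii)(b) uniformly. The vector $(P_{1},\ldots,P_{J})$ is affine in the $l$th column. Call its linear part $V_{l}$ before the $l$th replacement and $\tilde{V}_{l}$ after it. Given the other columns, $V_l$ and $\tilde V_l$ have the same first and second moments. The $j$th component of $\sqrt{n}V_{l}$, or of $\sqrt n\tilde V_l$, is a form with $\sigma^{2}=n^{1-j}\binom{n-1}{j-1}j!\leq j$. By Taylor's formula and Lemma \ref{lem:forms}, the expectation of a smooth compactly supported function of $(P_{1},\ldots,P_{J})$ changes in total by at most
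\[
C\sum_{l=1}^{n}\E\Big[\min(\|V_{l}\|^{2},\|V_{l}\|^{3})+\min(\|\tilde{V}_{l}\|^{2},\|\tilde{V}_{l}\|^{3})\Big]=o(1).
\]
Therefore, along any subsequence on which $q_{n}$ and $\tilde{q}_{n}$ both converge in law, their limits have the same law.

Theorem \ref{thm:rate}(a) applies to $\tilde{X}$, and $\tilde{q}_{n}(0)=1$. By Skorokhod's representation and Hurwitz's theorem, the common limit almost surely has no zero in the open unit disc. For $r<1$, the set of functions with a zero in $|w|\leq r$ is closed. So $\Pb(\rho(X)\geq1/r)\to0$ by the portmanteau theorem. \qed

\section{Random Markov matrices}\label{sec:markov}

\begin{proof}[Proof of Corollary \ref{cor:markov}]
Let $P$ be the orthogonal projection on the constant vectors, and let $Y=M-P$. The matrix $M$ fixes the constants and $Y$ annihilates them. The two matrices induce the same map on the quotient space. Hence $|\lambda_{2}(M)|=\rho(Y)$.

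The rows of $Y$ are independent and exchangeable, and each sums to zero. So they are centered, with covariance $\varsigma_{n}^{2}(I-P)/(n(n-1))$. Thus $X=\sqrt{n-1}\,Y^{t}/\varsigma_{n}$ satisfies Condition \ref{con}(i) and (iii). It remains to pass from a single entry to all marginals.

Let $y=\sqrt{n}x_{1}$. Each coordinate of $y$ is distributed as $\sqrt{(n-1)/n}\,\chi_{n}$. Splitting $\theta$ into three pieces, we may assume that it is supported on a set $S$ with $|S|\leq n/2$. Choose an injection $j\mapsto j'$ from $S$ into its complement. Exchangeability and $\sum_j y_{j}=0$ give, for $c\in\C^{S}$,
\[
\E\Big[\sum_{j\in S}c_{j}(y_{j}-y_{j'})\,\Big|\,(y_{j})_{j\in S}\Big]=\sum_{j\in S}\Big(c_{j}+\frac{\sum_{i\in S}c_{i}}{n-|S|}\Big)y_{j}.
\]
The linear map applied to $c$ on the right is the identity plus a positive semidefinite matrix. So we can choose $c$ with $\|c\|\leq\|\theta\|$ such that the right side is $\theta^{*}y$.

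Swapping the pairs $(j,j')$ at random preserves the law of $y$ and attaches independent signs to the differences. By the inequalities of Jensen, Khintchine and Minkowski, $\|\theta^{*}y\|_{L^{p}}\leq C_{p}\|y_{1}\|_{L^{p}}\|\theta\|$. Part (b) now follows from Theorem \ref{thm:rate} with $D=1$.

For part (a), split each $y_{j}$ inside the conditional expectation as $y_{j}\mathbf{1}_{|y_{j}|\leq L}+y_{j}\mathbf{1}_{|y_{j}|>L}$. The same argument bounds the first contribution in $L^{4}$ by $CL$, and the second in $L^{2}$ by $C\|y_{1}\mathbf{1}_{|y_{1}|>L}\|_{L^{2}}$. So (ii)(b) holds and Theorem \ref{thm:ui} applies.
\end{proof}

Finally we verify case (I) of Section \ref{sec:main}. The weights are nonnegative, so Chernoff's bound gives $\Pb(\sum_{l}\xi_{1l}<n\mu/2)\leq e^{-cn}$. Outside this event $nM_{11}\leq2\xi_{11}/\mu$, and always $nM_{11}\leq n$. Also $nM_{11}\to\xi_{11}/\mu$ in probability. Hence $\varsigma_{n}\to\sigma/\mu$ and $\{\chi_{n}\}$ is u.s.i. If $\xi_{11}\in L^{480}$, then $\{\chi_{n}\}$ is bounded in $L^{480}$. In that case H\"older's inequality gives $\|nM_{11}-\xi_{11}/\mu\|_{L^{2}}=O(n^{-1/2})$, so $\varsigma_{n}=\sigma/\mu+O(n^{-1/2})$.

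\appendix
\section{Two martingale lemmas}

The first lemma is Freedman's inequality \cite{Fre}, in its supermartingale form. It is applied to $\min(Z_{t},J)$, with a union bound over the starting time.

\begin{lem}\label{lem:freedman}
Let $Z_{0},\ldots,Z_{n-1}$ be real martingale differences with $\sum_{t}\E_{t}Z_{t}^{2}\leq V$ almost surely. For all $x,J>0$,
\[
\Pb\Big(\max_{t_{1}\leq t_{2}}\sum_{t=t_{1}}^{t_{2}}Z_{t}\geq x\Big)\leq n\exp\Big(-\frac{x^{2}}{2V+xJ}\Big)+\sum_{t}\Pb(Z_{t}>J).
\]
\end{lem}

The second lemma is an anti-concentration bound of the kind studied in \cite{AZ}. We include a proof of the version that we use.

\begin{lem}\label{lem:anti}
Let $S_{0},\ldots,S_{\nu}$ be an adapted complex process with increments $\zeta_{j}=S_{j+1}-S_{j}$, and let $T$ be a stopping time. Suppose that, on $\{j<T\}$,
\[
c/\nu\leq\E_{j}|\zeta_{j}|^{2}\leq C/\nu,\qquad|\E_{j}\zeta_{j}|\leq C/\nu,\qquad\E_{j}|\zeta_{j}|^{3}\leq C\nu^{-3/2}.
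\]
Put $\gamma=c/(4C)$. Then, for $0<r\leq1$,
\[
\Pb(|S_{\nu}|\leq r,\ T\geq\nu)\leq C_{1}r^{2\gamma}+C_{2}\nu^{-1/2},
\]
where $C_{1}$ depends only on $C$, and $C_{2}$ only on $c,C,r$.
\end{lem}

\begin{proof}
Let $F(\tau,x)=\tau^{-\gamma}\exp(C\tau/2-|x|^{2}/(4C\tau))$ and $\tau_{j}=r^{2}+1-j/\nu$. The derivatives of $F$ of order at most three are bounded on $[r^{2},2]\times\C$. On $\{j<T\}$, write $\tau=\tau_{j}$ and $x=S_{j}$. Taylor's formula gives
\begin{align*}
\E_{j}F(\tau_{j+1},S_{j+1})-F(\tau,x)
&\leq\frac{F(\tau,x)}{\nu}\Big(\frac{\gamma}{\tau}-\frac{C}{2}-\frac{|x|^{2}}{4C\tau^{2}}+\frac{|x|}{2\tau}-\frac{c}{4C\tau}+\frac{|x|^{2}}{8C\tau^{2}}\Big)+O(\nu^{-3/2})\\
&=-\frac{F(\tau,x)}{8C\nu}\Big(\frac{|x|}{\tau}-2C\Big)^{2}+O(\nu^{-3/2}).
\end{align*}
Since $F\geq0$ and $F(\tau_{0},\cdot)\leq e^{C}$, optional stopping gives $\E[F(r^{2},S_{\nu});T\geq\nu]\leq e^{C}+O(\nu^{-1/2})$. To finish, note that $F(r^{2},x)\geq r^{-2\gamma}e^{-1/(4C)}$ when $|x|\leq r$.
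\end{proof}

\end{document}
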